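\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bM{\mathbb{M}}
\newcommand\bX{\mathbb{X}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp weighted bounds for Rubio de Francia square functions]{A sharp weighted $L_p$-theory for Rubio de Francia square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

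\subjclass[2020]{42B25, 42B20, 42A45}

\keywords{Rubio de Francia square function, Littlewood-Paley inequality, Muckenhoupt weights, sharp weighted estimates, two-weight inequalities}

\begin{abstract}
In this article we determine how the $L_p(w)$-norm ($p>2$) of the square function
$$
\cS f=\Big(\sum_{I\in\cI}\big|\cF^{-1}(1_I\cF f)\big|^2\Big)^{1/2}
$$
depends on the weight $w\in A_{p/2}$, where $\cI$ is an arbitrary family of disjoint intervals. The known bound is $[w]_{A_{p/2}}^{\max\{1,1/(p-2)\}}$. Garg, Roncal, and Shrivastava asked whether it is sharp for $2<p<3$.

We prove that it is not, and that the sharp exponent is $1$ for every $p>2$. For the smooth square function we prove that the sharp exponent is $1/2$ for every $p>2$, which was known for $p\geq 4$. Both results follow from two-weight estimates with no $A_\infty$ condition on the dual weight. In particular, if $w\in A_\infty$, then the operators $\cS$ are uniformly bounded from $L_p(v)$ to $L_p(w)$ if and only if $(w,v)$ satisfies the two-weight $A_{p/2}$ condition.
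\end{abstract}

\maketitle

\section{Introduction}

Square function estimates replace orthogonality in $L_p$ when $p\neq2$. They are used, for example, for Fourier multipliers \cite{CRS,Krol14} and for stochastic partial differential equations \cite{Kry,KKL}. The classical Littlewood-Paley inequality concerns dyadic frequency intervals and holds for $1<p<\infty$. Rubio de Francia \cite{RdF} discovered that its upper bound holds for arbitrary disjoint intervals if $p\geq2$; see also \cite{Jo} (rectangles) and \cite{La} (a survey). For many classical operators, the optimal dependence of the $L_p(w)$-norm on the Muckenhoupt characteristic of $w$ is now known. We mention \cite{Bu} (maximal function), \cite{Pet} (Hilbert transform), \cite{Hy} (Calder\'on-Zygmund operators), and \cite{Le} (classical square functions). For the square function of Rubio de Francia it has been known only for $p\geq3$.

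\vspace{1mm}

In this article we find this dependence for every $p>2$. We consider the rough square function
\begin{equation}\label{rough}
\cS f=\Big(\sum_{I\in\cI}\big|\cF^{-1}(1_I\hat f)\big|^2\Big)^{1/2}
\end{equation}
and the intrinsic smooth square function
\begin{equation}\label{smooth}
\cG f=\Big(\sum_{I\in\cI}\sup_{m\in\cM_0(I)}\big|\cF^{-1}(m\hat f)\big|^2\Big)^{1/2}.
\end{equation}
Here $\cI$ is any family of pairwise disjoint intervals of $\bR$, and $\cM_0(I)$ is a class of normalized bump functions on $I$ (see Definition \ref{def symbols}). The functions $1_I$ in \eqref{rough} may also be replaced by symbols with singularities of Mikhlin type at the endpoints of $I$.

\vspace{1mm}

The weighted theory begins with \cite[Theorem 6.1]{RdF}, which states that $\cS$ is bounded on $L_p(w)$ if $p>2$ and $w\in A_{p/2}$. Garg, Roncal, and Shrivastava \cite[Corollary 1.5]{GRS} proved the quantitative version
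\begin{equation}\label{old}
\|\cS f\|_{L_p(w)}\leq N[w]_{A_{p/2}}^{\max\{1,\frac1{p-2}\}}\|f\|_{L_p(w)}.
\end{equation}
They showed that the exponent is sharp for $p\geq3$, and posed the case $2<p<3$ as an open question. Di Plinio, Fl\'orez-Amatriain, Parissis, and Roncal \cite{DFPR} obtained pointwise sparse bounds for $\cS$ and $\cG$. These give \eqref{old} again, and for $\cG$ they give the exponent $\max\{\frac12,\frac1{p-2}\}$, which is sharp for $p\geq4$. The same article contains sharp weak-type $(p,p)$ estimates, a linear bound for $\cS$ in the smaller classes $A_r$, $r<p/2$, and a linear $A_{p/2}$ bound for the Walsh analogue of $\cS$. Fefferman-Stein type inequalities have recently been derived from the sparse bounds in \cite{FA}.

The estimates on the real line just described cannot be improved to a linear $A_{p/2}$ bound by a better analysis of the sparse operators, since for those operators the exponent $\frac1{p-2}$ is attained (see Remark \ref{rem sparse}). In the Walsh case the linear bound is extrapolated from an $L_2(w)$-estimate with $w\in A_1$. On the real line such an estimate was conjectured in \cite{RdF}, but it has been disproved by Shakhmurov and Shahmurov \cite{SS} and by Kr\'ol \cite{Krol26}. So this route is not available either.

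\vspace{1mm}

Our approach starts from the method by which Kim, Kim, and Lim \cite[Section 3]{KKL} prove a parabolic Littlewood-Paley inequality for time-fractional equations. To estimate a square function on a cylinder, they split the data $g$ into a nearby part and distant parts. The first is handled by the $L_2$-estimate and the others by the decay of the kernel. This bounds the mean square oscillation by a maximal function of $|g|^2$, and the maximal theorem in $L_{p/2}$ finishes the proof. They follow Krylov \cite{Kry}, and the argument of \cite{RdF} has the same shape.

We keep the splitting and replace the last step, because the maximal theorem in $L_{p/2}(w)$ costs exactly $[w]_{A_{p/2}}^{1/(p-2)}$. Let $\sigma$ be the dual weight. We regard the local estimate as an $L_\infty$-estimate for $f\sigma^{-1/2}$, and Plancherel's theorem as an $L_2(\sigma)$-estimate for the same function. Both have constants independent of $\sigma$, and so does the inequality obtained by interpolating between them. The idea of interpolating with respect to the dual measure comes from Sawyer's work \cite{Sa} on the maximal function. Combining the resulting inequality with a stopping time argument, we prove for all $p>2$ that
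\begin{align}
\|\cS f\|_{L_p(w)}&\leq N[w,v]_{A_{p/2}}^{\frac1p}[w]_{A_\infty}^{1-\frac1p}\|f\|_{L_p(v)},\label{intro 1}\\
\|\cG f\|_{L_p(w)}&\leq N[w,v]_{A_{p/2}}^{\frac1p}[w]_{A_\infty}^{\frac12-\frac1p}\|f\|_{L_p(v)}.\label{intro 2}
\end{align}

\vspace{1mm}

Theorems \ref{thm rough}, \ref{thm smooth}, \ref{thm sharp}, and \ref{thm bump} go beyond \cite{GRS,DFPR} in the following respects: (i) the sharp exponent for $\cS$ is found for $2<p<3$, (ii) the sharp exponent for $\cG$ is found for $2<p<4$, (iii) the sharp weak-type $(p,p)$ estimates of \cite{DFPR} become strong-type estimates with the same dependence on the weight, (iv) for $w\in A_\infty$ we characterize the weights $v$ for which \eqref{rough} is uniformly bounded from $L_p(v)$ to $L_p(w)$, and (v) for general $w$ an Orlicz bump on $w$ alone is shown to be sufficient.

\vspace{1mm}

The main results are stated in Section \ref{sec main}. The weighted Littlewood-Paley inequality on which they rest is proved in Section \ref{sec LP}, and it is applied to certain model sums in Section \ref{sec model}. Sections \ref{sec rough} and \ref{sec smooth} contain the proofs of the main results. Section \ref{sec bump} gives an application to weights outside $A_\infty$.

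\vspace{1mm}

We close the introduction with notation. The Fourier transform is
$$
\cF f(\xi)=\hat f(\xi):=\int_\bR e^{-2\pi ix\xi}f(x)\,dx .
$$
For a bounded interval $J$, its center is $c_J$, its length is $|J|$, and $aJ$ is the open interval with center $c_J$ and length $a|J|$. Dyadic intervals are the intervals $[k2^j,(k+1)2^j)$ with $j,k\in\bZ$. We put
$$
h(J):=\int_Jh\,dx,\qquad \av{h}_J:=\frac{h(J)}{|J|},\qquad \bM h(x):=\sup_{J\ni x}\av{|h|}_J .
$$
We write $L_p(w):=L_p(\bR,w\,dx)$, $L_p:=L_p(\bR,dx)$, $r':=r/(r-1)$, and $a_+:=\max\{a,0\}$. The letter $N$ stands for positive constants which may change from line to line. They never depend on the family $\cI$, the symbols, or the weights, and we write $N(p,\ldots)$ to display the parameters on which they do depend.

\section{Main Results}\label{sec main}

By a weight we mean a measurable function on $\bR$ which is positive and finite almost everywhere. Throughout the article $w$ and $v$ are weights, $w$ is locally integrable, and
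\begin{equation}\label{sigma}
2<p<\infty,\qquad q:=\frac p2,\qquad \sigma:=v^{-\frac1{q-1}} .
\end{equation}
Thus $v=\sigma^{1-q}$.

\begin{defn}\label{def weights}
With the suprema taken over all bounded intervals, set
$$
[w,v]_{A_q}:=\sup_J\av{w}_J\av{\sigma}_J^{q-1},\qquad
[w]_{A_\infty}:=\sup_J\frac1{w(J)}\int_J\bM(w1_J)\,dx,
$$
and $[w]_{A_q}:=[w,w]_{A_q}$. We write $w\in A_q$ or $w\in A_\infty$ if the corresponding quantity is finite.
\end{defn}

It is known (see \cite{HP}) that, with an absolute constant $N$,
\begin{equation}\label{Ainfty}
[w]_{A_\infty}\leq N[w]_{A_q}.
\end{equation}

\begin{defn}\label{def symbols}
Let $I$ be a bounded open interval.

\noindent
(i) $\cM(I)$ is the set of functions $m$ which vanish outside $I$, are of class $C^2$ in $I$, and satisfy
$$
|m^{(l)}(\xi)|\leq\dist(\xi,\partial I)^{-l},\qquad \xi\in I,\quad l=0,1,2 .
$$

\noindent
(ii) $\cM_0(I)$ is the set of functions $m\in C^2(\bR)$ which vanish outside $I$ and satisfy $|m^{(l)}|\leq|I|^{-l}$ for $l=0,1,2$.
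\end{defn}

\begin{assumption}\label{assu}
$\cI$ is a family of pairwise disjoint bounded open intervals, and a symbol $m_I\in\cM(I)$ is given for each $I\in\cI$.
\end{assumption}

For $f\in L_2$ we define $\cS f$ and $\cG f$ by \eqref{rough} and \eqref{smooth}, and we put
$$
T_If:=\cF^{-1}(m_I\hat f),\qquad \cT f:=\Big(\sum_{I\in\cI}|T_If|^2\Big)^{1/2}.
$$
Since $1_I\in\cM(I)$, the operator $\cS$ is a special case of $\cT$. The suprema in \eqref{smooth} are taken over continuous functions, so $\cG f$ is measurable. We denote by $\|\cS\|_{L_p(v)\to L_p(w)}$ the least $C\in[0,\infty]$ such that $\|\cS f\|_{L_p(w)}\leq C\|f\|_{L_p(v)}$ for all $f\in L_2\cap L_p(v)$, and similarly for $\cT$ and $\cG$.

\begin{rem}
(i) The symbol classes of \cite{DFPR} are defined with a large number of derivatives. They are contained in those of Definition \ref{def symbols}.

(ii) In \cite{GRS} each point may belong to $B$ of the intervals. A finite family of open intervals with this property splits into $B$ families of disjoint intervals, as one sees by assigning the intervals in the order of their left endpoints. Hence our upper bounds hold in that setting with the additional factor $B^{1/2}$. Unbounded intervals can be admitted in \eqref{rough} by intersecting them with $(-L,L)$ and using Fatou's lemma.
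\end{rem}

The first theorem concerns the rough square function.

\begin{thm}\label{thm rough}
Let $p>2$ and let Assumption \ref{assu} hold. If $w\in A_\infty$ and $[w,v]_{A_{p/2}}<\infty$, then for every $f\in L_2$
\begin{equation}\label{main rough}
\|\cT f\|_{L_p(w)}\leq N[w,v]_{A_{p/2}}^{\frac1p}[w]_{A_\infty}^{1-\frac1p}\|f\|_{L_p(v)},
\end{equation}
where $N=N(p)$. In particular, if $w\in A_{p/2}$, then
\begin{equation}\label{linear}
\|\cT f\|_{L_p(w)}\leq N(p)[w]_{A_{p/2}}\|f\|_{L_p(w)} .
\end{equation}
\end{thm}

For the smooth square function we gain the factor $[w]_{A_\infty}^{1/2}$.

\begin{thm}\label{thm smooth}
Under the hypotheses of Theorem \ref{thm rough}, for every $f\in L_2$
\begin{equation}\label{main smooth}
\|\cG f\|_{L_p(w)}\leq N[w,v]_{A_{p/2}}^{\frac1p}[w]_{A_\infty}^{\frac12-\frac1p}\|f\|_{L_p(v)},
\end{equation}
where $N=N(p)$. In particular, if $w\in A_{p/2}$, then
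\begin{equation}\label{half}
\|\cG f\|_{L_p(w)}\leq N(p)[w]_{A_{p/2}}^{1/2}\|f\|_{L_p(w)} .
\end{equation}
\end{thm}

These estimates are optimal in the following sense. Part (i) below answers the question of \cite{GRS}.

\begin{thm}\label{thm sharp}
Let $p>2$.

\noindent
(i) There is $N=N(p)$ such that for every $A\geq1$
\begin{gather*}
N^{-1}A\leq\sup\|\cS\|_{L_p(w)\to L_p(w)}\leq NA,\\
N^{-1}A^{1/2}\leq\sup\|\cG\|_{L_p(w)\to L_p(w)}\leq NA^{1/2},
\end{gather*}
where the suprema are taken over all $\cI$ and all $w$ with $[w]_{A_{p/2}}\leq A$.

\noindent
(ii) Let $w\in A_\infty$ and let $v$ be any weight. Then $\sup_{\cI}\|\cS\|_{L_p(v)\to L_p(w)}$ is finite if and only if $[w,v]_{A_{p/2}}$ is finite.
\end{thm}

\begin{rem}\label{rem sparse}
(i) For $2<p<3$, estimate \eqref{linear} is false for the sparse operators $f\mapsto\sum_Q\av{|f|^2}_Q^{1/2}1_Q$, and also for $f\mapsto(\bM|f|^2)^{1/2}$. Indeed, let $\delta\in(0,1)$, let $Q$ run through the intervals $[0,2^{-k})$, $k\geq0$, and take
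$$
w(x)=|x|^{(q-1)(1-\delta)},\qquad f(x)=|x|^{(\delta-1)/2}1_{(0,1)}(x).
$$
Then $f\in L_2\cap L_p(w)$, and $[w]_{A_q}\leq(2/\delta)^{q-1}$ by \eqref{power} below. Both operators map $f$ to a function which is at least $(2\delta)^{-1/2}f\geq\frac12[w]_{A_q}^{1/(p-2)}f$.

(ii) By the counterexamples of \cite{SS,Krol26}, Theorem \ref{thm rough} does not extend to $p=2$.
\end{rem}

\section{Weighted Littlewood-Paley inequality}\label{sec LP}

In this section we prove a weighted inequality for local square averages of the frequency pieces of $f$. No $A_\infty$ condition is involved.

We first decompose the intervals of $\cI$, as in \cite{RdF}. For $I\in\cI$, let $\cW(I)$ be the set of maximal dyadic intervals $R$ with $5R\subset I$, and let $\cW:=\bigcup_{I\in\cI}\cW(I)$. The intervals of $\cW(I)$ form a partition of $I$. By maximality, $11R$ contains an endpoint of $I$; we fix one and call it $e(R)$. Then
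\begin{equation}\label{whitney}
|R|\leq\dist(\xi,\partial I)\leq|\xi-e(R)|\leq7|R|,\qquad \xi\in3R,\quad R\in\cW(I).
\end{equation}
So the intervals $R\in\cW$ with $\xi\in3R$ have at most three different lengths, and
\begin{equation}\label{overlap}
\sum_{R\in\cW}1_{3R}\leq9 .
\end{equation}

Fix a Schwartz function $\varphi$ such that $0\leq\hat\varphi\leq1$, $\hat\varphi=1$ on $[-1,1]$, and $\hat\varphi$ is supported in $(-\frac32,\frac32)$. Put
$$
\varphi_R(x):=|R|\,\varphi(|R|x)\,e^{2\pi ic_Rx}.
$$
The function $\hat\varphi_R$ equals one on $2R$ and vanishes outside $3R$. Let
$$
\bX:=\bR\times\{2^j:j\in\bZ\},
$$
and let $\mu$ be the product of Lebesgue measure and counting measure on $\bX$. For $f\in L_2$ and $(x,t)\in\bX$ define
$$
\Theta f(x,t):=\Big(\sum_{R\in\cW,\ |R|=1/t}|\varphi_R*f(x)|^2\Big)^{1/2}.
$$
By Minkowski's inequality, $\Theta$ is sublinear. To each dyadic interval $P$ we attach the box
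$$
\bX(P):=\{(x,t)\in\bX:\ x\in3P,\ t\leq|P|\}.
$$

The following theorem is the main step of the article. We prove it after three lemmas.

\begin{thm}\label{thm LP}
Let $p>2$, $\kappa\geq0$, and $K<\infty$. Suppose that a number $W(J)\in(0,\infty)$, depending only on the endpoints of $J$, is given for each bounded interval $J$, and that
\begin{equation}\label{W}
W(J)\leq2^\kappa W(2J),\qquad W(J)\av{\sigma}_J^{q-1}\leq K .
\end{equation}
Let $\cP$ be any family of dyadic intervals, let $E_P\subset\bX(P)$, $P\in\cP$, be pairwise disjoint measurable sets, and put
\begin{equation}\label{aP}
a_P(f):=\Big(\frac1{|P|}\int_{E_P}(\Theta f)^2\,d\mu\Big)^{1/2}.
\end{equation}
Then for every $f\in L_2$
\begin{equation}\label{LP}
\sum_{P\in\cP}a_P(f)^p\,W(P)|P|\leq NK\int_\bR|f|^pv\,dx,
\end{equation}
where $N=N(p,\kappa)$.
\end{thm}

\begin{rem}\label{rem LP}
The choice $W(J)=\av{w}_J$ satisfies \eqref{W} with $\kappa=1$ and $K=[w,v]_{A_q}$. In this case \eqref{LP} reads
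$$
\sum_{P\in\cP}a_P(f)^p\,w(P)\leq N(p)[w,v]_{A_q}\|f\|_{L_p(v)}^p .
$$
\end{rem}

The three lemmas are versions of the local orthogonality used in \cite{RdF,DFPR}. We give the proofs because we need decay of arbitrarily high order.

\begin{lem}\label{lem L2}
For every $f\in L_2$,
$$
\int_\bX(\Theta f)^2\,d\mu\leq9\|f\|_{L_2}^2 .
$$
\end{lem}

\begin{proof}
By Plancherel's theorem the left side equals $\sum_{R\in\cW}\int|\hat\varphi_R\hat f|^2\,d\xi$. Now use \eqref{overlap}.
\end{proof}

\begin{lem}\label{lem kernel}
For every $n\geq0$, $f\in L_2$, and $(x,t)\in\bX$,
$$
\Theta f(x,t)^2\leq\frac{N(n)}t\int_\bR|f(y)|^2\Big(1+\frac{|x-y|}t\Big)^{-n}dy .
$$
\end{lem}

\begin{proof}
Put $h(z):=t^{-1}\varphi(z/t)f(x-z)$ and $H:=\cF^{-1}h$. Then $H$ is smooth, and $\varphi_R*f(x)=H(c_R)$ if $|R|=1/t$. For $\xi\in R$ we have $|H(c_R)|\leq|H(\xi)|+\int_R|H'|$. Squaring and averaging over $\xi\in R$ gives
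$$
|H(c_R)|^2\leq2t\int_R|H|^2\,d\xi+\frac2t\int_R|H'|^2\,d\xi .
$$
The intervals $R$ are disjoint. Hence, by Plancherel's theorem,
$$
\Theta f(x,t)^2\leq\frac2t\int_\bR\Big(1+\frac{4\pi^2z^2}{t^2}\Big)|\varphi(z/t)|^2|f(x-z)|^2\,dz .
$$
The assertion follows from the rapid decay of $\varphi$.
\end{proof}

For $h\geq0$ denote
$$
\av{h}_{P,n}:=\frac1{|P|}\int_\bR h(y)\Big(1+\frac{|y-c_P|}{|P|}\Big)^{-n}dy .
$$
The next lemma corresponds to the estimates on the unit cylinder in \cite[Section 3]{KKL}. We do not bound its right side by a maximal function.

\begin{lem}\label{lem local}
Let $n\geq2$. There is $N_0=N_0(n)>0$ such that for every $f\in L_2$ and every dyadic interval $P$,
$$
\frac1{|P|}\int_{\bX(P)}(\Theta f)^2\,d\mu\leq N_0^2\av{|f|^2}_{P,n}.
$$
\end{lem}

\begin{proof}
Since $\Theta$ is sublinear, we may treat $f_1:=f1_{5P}$ and $f_2:=f-f_1$ separately. By Lemma \ref{lem L2},
$$
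\int_{\bX(P)}(\Theta f_1)^2\,d\mu\leq9\int_{5P}|f|^2\,dy\leq9\cdot4^n|P|\av{|f|^2}_{P,n}.
$$
If $x\in3P$ and $y\notin5P$, then $|x-y|\geq\frac27(|P|+|y-c_P|)$. So for $(x,t)\in\bX(P)$, Lemma \ref{lem kernel} gives
$$
\Theta f_2(x,t)^2\leq Nt^{n-1}\int_\bR\frac{|f(y)|^2}{(|P|+|y-c_P|)^n}\,dy
=N\Big(\frac t{|P|}\Big)^{n-1}\av{|f|^2}_{P,n}.
$$
It remains to integrate over $x\in3P$ and sum over $t=2^j\leq|P|$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm LP}}]
Set
$$
n:=2+\frac\kappa{q-1},\qquad s_P:=\av{\sigma}_{P,n}.
$$

{\bf Step 1}. We compare $s_P$ with $W(P)$. By \eqref{W}, for $j\geq0$,
$$
\av{\sigma}_{2^jP}\leq\Big(\frac K{W(2^jP)}\Big)^{\frac1{q-1}}\leq2^{j(n-2)}\Big(\frac K{W(P)}\Big)^{\frac1{q-1}} .
$$
Therefore
$$
s_P\leq N\sum_{j\geq0}2^{-j(n-1)}\av{\sigma}_{2^jP}\leq N\Big(\frac K{W(P)}\Big)^{\frac1{q-1}} .
$$
Thus $0<s_P<\infty$ and $W(P)\leq NKs_P^{1-q}$. It is now enough to prove
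\begin{equation}\label{goal}
\sum_{P\in\cP}a_P(f)^p\,s_P^{1-q}|P|\leq N\int_\bR|f|^p\sigma^{1-q}\,dx .
\end{equation}

{\bf Step 2}. Put
$$
b_P:=a_P(f)\,s_P^{-1/2},\qquad \nu_P:=s_P|P|,
$$
so that the left side of \eqref{goal} is $\sum_Pb_P^p\nu_P$. For $\lambda>0$ let
$$
f^\lambda:=f1_{\{|f|>\lambda\sigma^{1/2}\}} .
$$
Both $f^\lambda$ and $f-f^\lambda$ belong to $L_2$, and $|f-f^\lambda|^2\leq\lambda^2\sigma$. Since $E_P\subset\bX(P)$, Lemma \ref{lem local} yields $a_P(f-f^\lambda)\leq N_0\lambda s_P^{1/2}$. By the sublinearity of $a_P$,
$$
(b_P-N_0\lambda)_+\,s_P^{1/2}\leq a_P(f^\lambda).
$$
The sets $E_P$ are disjoint, so Lemma \ref{lem L2} gives
\begin{equation}\label{level}
\sum_{P\in\cP}(b_P-N_0\lambda)_+^2\,\nu_P\leq\sum_{P\in\cP}\int_{E_P}(\Theta f^\lambda)^2\,d\mu
\leq9\int_{\{|f|>\lambda\sigma^{1/2}\}}|f|^2\,dx .
\end{equation}
We multiply \eqref{level} by $\lambda^{p-3}$ and integrate over $(0,\infty)$. For $b\geq0$ we have
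$$
\int_0^\infty(b-N_0\lambda)_+^2\lambda^{p-3}\,d\lambda=\frac{2N_0^{2-p}\,b^p}{p(p-1)(p-2)},
$$
while
$$
\int_0^\infty\lambda^{p-3}\int_{\{|f|>\lambda\sigma^{1/2}\}}|f|^2\,dx\,d\lambda=\frac1{p-2}\int_\bR|f|^p\sigma^{1-q}\,dx .
$$
Hence \eqref{goal} holds with $N=\frac92p(p-1)N_0^{p-2}$.
\end{proof}

\section{Model Sums}\label{sec model}

We call $u$ a \emph{test function} if it is measurable, nonnegative, bounded, compactly supported, and not zero almost everywhere. For $s\in\{1,2\}$ denote
\begin{equation}\label{r}
r=r(s):=(p/s)',\qquad\text{that is,}\qquad\frac1r=1-\frac sp .
\end{equation}
By duality and monotone convergence, every measurable $F\geq0$ satisfies
\begin{equation}\label{dual}
\|F\|_{L_p(w)}^s=\sup\Big\{\int_\bR F^su\,dx:\ u\text{ is a test function},\ \|u/w\|_{L_r(w)}\leq1\Big\}.
\end{equation}
In this section we associate with $u$ a family $\cP$ and sets $E_P$, and we estimate the model sums
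$$
\sum_{P\in\cP}a_P(f)^s\,u(P).
$$
Later we show that they control $\int(\cT f)u\,dx$ when $s=1$, and $\int(\cG f)^2u\,dx$ when $s=2$. Stopping arguments of this kind are standard in sparse domination; cf. \cite{CDO,GRS}. Here the stopping rule depends only on $u$, and the coefficients $a_P(f)$ are kept as they are.

For $(x,t)\in\bX$ let
$$
u^*(x,t):=\sup\{\av{u}_J:\ J\text{ is a bounded open interval},\ x\in J,\ |J|\geq t\}.
$$
This function is positive, finite, lower semicontinuous in $x$, and nonincreasing in $t$. Put
$$
\rho_t(x):=\frac t{(t+|x|)^2}.
$$
Then $\int\rho_t\,dx=2$. Splitting the integral according to the intervals $(x-2^jt,x+2^jt)$, $j\geq0$, we find
\begin{equation}\label{poisson}
\rho_t*u(x)\leq Nu^*(x,t).
\end{equation}

\begin{lem}\label{lem stop}
For every test function $u$ there are a family $\cP$ of dyadic intervals and measurable sets $F_P\subset P$ and $E_P\subset\bX(P)$, $P\in\cP$, with the following properties.

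\noindent
(i) The sets $F_P$ are pairwise disjoint, and $|F_P|\geq|P|/2$.

\noindent
(ii) The sets $E_P$ are pairwise disjoint, and their union is $\bX$.

\noindent
(iii) $u^*\leq16\av{u}_P$ on $E_P$.
\end{lem}

\begin{proof}
For $k\in\bZ$, let $\cP_k$ be the set of maximal dyadic intervals $P$ with $\av{u}_P>4^k$. Then
$$
4^k<\av{u}_P\leq2\cdot4^k,\qquad P\in\cP_k .
$$
In particular, no interval belongs to two of these families. Let $\cP:=\bigcup_k\cP_k$, and for $P\in\cP_k$ put $F_P:=P\setminus\bigcup_{P'\in\cP_{k+1}}P'$. Each interval of $\cP_{k+1}$ lies in an interval of $\cP_k$. Thus the sets $F_P$ are disjoint, and $|P\setminus F_P|\leq4^{-k-1}u(P)\leq|P|/2$. This is (i).

The sets $U_k:=\{4^{k+1}<u^*\leq4^{k+2}\}$ form a partition of $\bX$. We claim that
\begin{equation}\label{cover}
U_k\subset\bigcup_{P\in\cP_k}\bX(P).
\end{equation}
Let $(x,t)\in U_k$, and take an open interval $J\ni x$ with $|J|\geq t$ and $\av{u}_J>4^{k+1}$. It is covered by two dyadic intervals whose common length lies in $[|J|,2|J|)$. One of them, say $Q$, satisfies $u(Q\cap J)\geq u(J)/2$. Then $\av{u}_Q>4^k$, so $Q\subset P$ for some $P\in\cP_k$. Since $x\in J\subset3Q\subset3P$ and $t\leq|P|$, the claim follows.

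Enumerate $\cP_k$, and let $E_P$ be the set of points of $U_k$ for which $\bX(P)$ is the first box in \eqref{cover} containing them. Then (ii) and (iii) hold.
\end{proof}

The next lemma is a well-known form of the Carleson embedding theorem; cf. \cite{HP}.

\begin{lem}\label{lem carleson}
Let $u$ and $\cP$ be as in Lemma \ref{lem stop}, $w\in A_\infty$, and $1<r<\infty$. Then
$$
\sum_{P\in\cP}\Big(\frac{u(P)}{w(P)}\Big)^rw(P)\leq2(r')^r[w]_{A_\infty}\|u/w\|_{L_r(w)}^r .
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem stop}(i), for every dyadic interval $Q$,
\begin{equation}\label{packing}
\sum_{P\in\cP,\,P\subset Q}w(P)\leq2\sum_{P\in\cP,\,P\subset Q}\int_{F_P}\bM(w1_Q)\,dx\leq2[w]_{A_\infty}w(Q).
\end{equation}
Let $U(x)$ be the supremum of $u(Q)/w(Q)$ over the dyadic intervals $Q\ni x$. This is the dyadic maximal function of $u/w$ with respect to $w\,dx$. By Doob's inequality, $\|U\|_{L_r(w)}\leq r'\|u/w\|_{L_r(w)}$.

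Fix a finite subfamily $\cP'\subset\cP$ and $\lambda>0$. Among the intervals $P\in\cP'$ with $u(P)>\lambda w(P)$, the maximal ones are disjoint and lie in $\{U>\lambda\}$. Applying \eqref{packing} to each of them, we obtain
$$
\sum_{P\in\cP',\ u(P)>\lambda w(P)}w(P)\leq2[w]_{A_\infty}\int_{\{U>\lambda\}}w\,dx .
$$
Now integrate against $r\lambda^{r-1}d\lambda$ and let $\cP'$ increase to $\cP$.
\end{proof}

\begin{thm}\label{thm model}
Let $p>2$, $s\in\{1,2\}$, $r=r(s)$, $w\in A_\infty$, and $[w,v]_{A_q}<\infty$. Let $u$ be a test function, and define $a_P(f)$ by \eqref{aP} with the sets $E_P$ of Lemma \ref{lem stop}. Then for every $f\in L_2$
$$
\sum_{P\in\cP}a_P(f)^s\,u(P)\leq N(p)[w,v]_{A_q}^{\frac sp}[w]_{A_\infty}^{1-\frac sp}\|f\|_{L_p(v)}^s\|u/w\|_{L_r(w)} .
$$
\end{thm}

\begin{proof}
By H\"older's inequality, the left side does not exceed
$$
\Big(\sum_{P\in\cP}a_P(f)^pw(P)\Big)^{s/p}\Big(\sum_{P\in\cP}\Big(\frac{u(P)}{w(P)}\Big)^rw(P)\Big)^{1/r}.
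$$
The first factor is estimated in Remark \ref{rem LP}, and the second in Lemma \ref{lem carleson}.
\end{proof}

\section{Proof of Theorem \ref{thm rough}}\label{sec rough}

We begin with a local estimate on the dual side. It is a vector-valued version of the Calder\'on-Zygmund argument for the $L_1$ Carleson embedding (cf. \cite{DT}).

\begin{lem}\label{lem CZ}
Let $H$ and $H_t$, $t\in\{2^j:j\in\bZ\}$, be finite-dimensional Hilbert spaces. Let $K_t$ be $C^1$ functions on $\bR$ whose values are linear maps from $H$ to $H_t$, and put $\Xi h(x,t):=|K_t*h(x)|_{H_t}$. Suppose that for all $z$, $t$, and $h\in L_2(\bR;H)$,
\begin{equation}\label{CZ assu}
\|K_t(z)\|+t\|K_t'(z)\|\leq N_1\rho_t(z),\qquad
\int_\bX(\Xi h)^2\,d\mu\leq\int_\bR|h|_H^2\,dx .
\end{equation}
Let $h$ be an $H$-valued measurable function such that $u:=|h|_H$ is a test function. If $P$ is a dyadic interval, $E\subset\bX(P)$ is measurable, and $u^*\leq\lambda$ on $E$, then
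$$
\int_E(\Xi h)^2\,d\mu\leq N\lambda^2|P|,
$$
where $N$ depends only on $N_1$.
\end{lem}

\begin{proof}
We may assume that $E$ is not empty. Then $\av{u}_{5P}\leq\lambda$ by the definition of $u^*$. Write $h=h_1+h_2$ with $h_1:=h1_{5P}$.

{\bf Step 1}. We estimate the distant part. If $|z|\geq|P|$, then $\rho_t(z)\leq4t|P|^{-1}\rho_{|P|}(z)$. So for $(x,t)\in E$, by \eqref{poisson},
$$
\Xi h_2(x,t)\leq N\frac t{|P|}u^*(x,|P|)\leq N\frac t{|P|}\lambda .
$$
Hence $\int_E(\Xi h_2)^2\,d\mu\leq N\lambda^2|P|$.

{\bf Step 2}. We decompose the nearby part. Let $Q$ run through the maximal dyadic intervals with $\av{|h_1|_H}_Q>3\lambda$, and put
$$
\beta_Q:=(h_1-\av{h_1}_Q)1_Q,\qquad\beta:=\sum_Q\beta_Q,\qquad\gamma:=h_1-\beta .
$$
Since $\|h_1\|_{L_1}\leq5\lambda|P|$, we have
\begin{equation}\label{CZ dec}
\|\gamma\|_{L_\infty}\leq6\lambda,\qquad\|\gamma\|_{L_1}\leq5\lambda|P|,\qquad\sum_Q\|\beta_Q\|_{L_1}\leq10\lambda|P| .
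\end{equation}
The second inequality in \eqref{CZ assu} gives $\int_\bX(\Xi\gamma)^2\,d\mu\leq30\lambda^2|P|$. The first one and \eqref{poisson} show that on $E$
$$
\Xi\beta\leq\Xi h_1+\Xi\gamma\leq Nu^*+N\|\gamma\|_{L_\infty}\leq N\lambda .
$$
Thus $\int_E(\Xi\beta)^2\,d\mu\leq N\lambda\sum_Q\int_E\Xi\beta_Q\,d\mu$. In view of \eqref{CZ dec}, it remains to prove
\begin{equation}\label{bad}
\int_E\Xi\beta_Q\,d\mu\leq N\|\beta_Q\|_{L_1}.
\end{equation}

{\bf Step 3}. Let $t>|Q|$. As $\beta_Q$ has mean zero,
\begin{align*}
\int_\bR\Xi\beta_Q(x,t)\,dx&\leq\int_Q|\beta_Q(y)|_H\int_\bR\|K_t(x-y)-K_t(x-c_Q)\|\,dx\,dy\\
&\leq N\frac{|Q|}t\|\beta_Q\|_{L_1}.
\end{align*}
Now let $t\leq|Q|$. If $x\in3Q$, then $u^*(x,t)\geq\av{u}_{3Q}>\lambda$, and so $(x,t)\notin E$. Therefore
$$
\int_\bR1_E(x,t)\,\Xi\beta_Q(x,t)\,dx\leq N_1\|\beta_Q\|_{L_1}\int_{|z|\geq|Q|}\rho_t(z)\,dz\leq N\frac t{|Q|}\|\beta_Q\|_{L_1}.
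$$
Summing these two bounds over $t=2^j$, we get \eqref{bad}.
\end{proof}

We also need a partition of unity. Fix a nonnegative $\theta\in C_c^\infty((-1,1))$ which equals one on $[-\frac12,\frac12]$. For $R\in\cW(I)$ and $\xi\in I$ put
$$
\theta_R(\xi):=\theta\Big(\frac{\xi-c_R}{|R|}\Big),\qquad
\eta_R(\xi):=\frac{\theta_R(\xi)}{\sum_{R'\in\cW(I)}\theta_{R'}(\xi)},
$$
and extend $\eta_R$ by zero. The denominator is at least one on $I$. By \eqref{whitney} and \eqref{overlap}, $\eta_R$ is a nonnegative function in $C_c^\infty(2R)$, and
\begin{equation}\label{eta}
\sum_{R\in\cW(I)}\eta_R=1_I,\qquad\eta_R\hat\varphi_R=\eta_R,\qquad|\eta_R^{(l)}|\leq N|R|^{-l}\quad(l=0,1,2).
\end{equation}
Finally, suppose that $\zeta\in C^2(\bR)$ is supported in an interval of length $2/t$ and that $|\zeta^{(l)}|\leq at^l$ for $l=0,1,2$. The trivial bound and two integrations by parts then give
\begin{equation}\label{decay}
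|\cF^{-1}\zeta|\leq Na\rho_t .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm rough}}]
By monotone convergence we may assume that $\cI$ is finite and nonempty. Let $u$ be a test function, and take $\cP$ and $E_P$ from Lemma \ref{lem stop}. We will show that
\begin{equation}\label{dom rough}
\int_\bR(\cT f)\,u\,dx\leq N\sum_{P\in\cP}a_P(f)\,u(P)
\end{equation}
with an absolute constant $N$. Then \eqref{main rough} follows from \eqref{dual} and Theorem \ref{thm model} with $s=1$, and \eqref{linear} follows from \eqref{main rough} and \eqref{Ainfty}.

{\bf Step 1}. Choose measurable functions $g_I$ such that
$$
\sum_{I\in\cI}|g_I|^2=u^2,\qquad\sum_{I\in\cI}(T_If)\,\overline{g_I}=(\cT f)\,u .
$$
For $R\in\cW(I)$ let $\psi_R:=\cF^{-1}(\overline{m_I}\,\eta_R)$. By Plancherel's theorem, \eqref{eta}, and dominated convergence,
\begin{equation}\label{pairing}
\int_\bR(\cT f)\,u\,dx=\sum_{I\in\cI}\sum_{R\in\cW(I)}\int_\bR(\varphi_R*f)\,\overline{\psi_R*g_I}\,dx .
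\end{equation}

{\bf Step 2}. We remove the modulations from $\psi_R$. Let $\Lambda$ be the set of pairs $(I,e)$, where $I\in\cI$ and $e$ is an endpoint of $I$, and let $H:=l_2(\Lambda)$. Define an $H$-valued function $h$ and scalar functions $k_R$ by
$$
h_{(I,e)}(y):=2^{-1/2}\exp(-2\pi iey)\,g_I(y),\qquad k_R(z):=\exp(-2\pi ie(R)z)\,\psi_R(z).
$$
Then $|h|_H=u$, and
\begin{equation}\label{demod}
|\psi_R*g_I|=\sqrt2\,|k_R*h_{(I,e(R))}|,\qquad R\in\cW(I).
\end{equation}
Let $|R|=1/t$. By \eqref{whitney}, the function $\hat k_R(\xi)=(\overline{m_I}\,\eta_R)(\xi+e(R))$ is supported in an interval of length $2/t$ contained in $[-7/t,7/t]$. By \eqref{whitney}, \eqref{eta}, and the definition of $\cM(I)$, its $l$-th derivative is bounded by $Nt^l$ for $l=0,1,2$. The same is then true for $t\xi\,\hat k_R(\xi)$. Hence, by \eqref{decay},
\begin{equation}\label{kR}
|k_R|+t|k_R'|\leq N\rho_t .
\end{equation}

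Let $H_t$ be the $l_2$-space over the finite set $\{R\in\cW:|R|=1/t\}$, and define $K_t(z):H\to H_t$ by
$$
(K_t(z)y)_R:=k_R(z)\,y_{(I,e(R))},\qquad R\in\cW(I),\quad|R|=1/t .
$$
For given $(I,e)$ and $t$, at most $11$ intervals $R\in\cW(I)$ satisfy $|R|=1/t$ and $e(R)=e$, because $e(R)\in11R$. So \eqref{kR} implies the first inequality in \eqref{CZ assu} with an absolute constant $N_1$. The second one follows from Plancherel's theorem, since $\sum_{R\in\cW(I)}|m_I\eta_R|^2\leq1$.

{\bf Step 3}. By \eqref{pairing}, \eqref{demod}, the Cauchy-Schwarz inequality, and Lemma \ref{lem stop}(ii),
$$
\int_\bR(\cT f)\,u\,dx\leq\sqrt2\int_\bX\Theta f\cdot\Xi h\,d\mu
\leq\sqrt2\sum_{P\in\cP}|P|^{1/2}a_P(f)\Big(\int_{E_P}(\Xi h)^2\,d\mu\Big)^{1/2}.
$$
By Lemma \ref{lem stop}(iii), we can apply Lemma \ref{lem CZ} with $E=E_P$ and $\lambda=16\av{u}_P$. It bounds the last factor by $N\av{u}_P|P|^{1/2}$, and \eqref{dom rough} follows.
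\end{proof}

\section{Proof of Theorems \ref{thm smooth} and \ref{thm sharp}}\label{sec smooth}

We first compare $\cG$ with $\Theta$.

\begin{lem}\label{lem G}
There is an absolute constant $N$ such that for every $f\in L_2$ and $x\in\bR$,
$$
\cG f(x)^2\leq N\int_\bX\rho_t(x-y)\,\Theta f(y,t)^2\,d\mu(y,t).
$$
\end{lem}

\begin{proof}
Let $m\in\cM_0(I)$ and $R\in\cW(I)$. Since $m$ vanishes on $\partial I$ and $|m'|\leq|I|^{-1}$, it follows from \eqref{whitney} that $|m|\leq7|R|/|I|$ on $2R$. Using also $|R|\leq|I|$ and \eqref{eta}, we get
$$
|(m\eta_R)^{(l)}|\leq N\frac{|R|}{|I|}|R|^{-l},\qquad l=0,1,2 .
$$
By \eqref{eta}, $m\hat f=\sum_{R\in\cW(I)}m\eta_R\hat\varphi_R\hat f$, with convergence in $L_1$. Thus \eqref{decay} gives
$$
|\cF^{-1}(m\hat f)(x)|\leq N\sum_{R\in\cW(I)}\frac{|R|}{|I|}\big(\rho_{1/|R|}*|\varphi_R*f|\big)(x).
$$
The numbers $|R|/|I|$ sum to one, and $\int\rho_t\,dx=2$. Hence, by the Cauchy-Schwarz inequality,
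$$
|\cF^{-1}(m\hat f)(x)|^2\leq N\sum_{R\in\cW(I)}\big(\rho_{1/|R|}*|\varphi_R*f|^2\big)(x).
$$
The right side does not depend on $m$. Take the supremum over $m$ and sum over $I$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm smooth}}]
Let $u$ be a test function. By Lemma \ref{lem G}, \eqref{poisson}, and Lemma \ref{lem stop},
\begin{equation}\label{dom smooth}
\int_\bR(\cG f)^2u\,dx\leq N\sum_{P\in\cP}\int_{E_P}(\Theta f)^2u^*\,d\mu\leq N\sum_{P\in\cP}a_P(f)^2\,u(P).
\end{equation}
Now \eqref{dual} and Theorem \ref{thm model} with $s=2$ give \eqref{main smooth}, and then \eqref{Ainfty} gives \eqref{half}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm sharp}}]
The upper bounds in (i) and the sufficiency in (ii) are contained in Theorems \ref{thm rough} and \ref{thm smooth}. The rest follows from classical examples, which we recall for completeness; see also \cite{GRS,DFPR}.

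{\bf Step 1}. For the lower bounds in (i) we may assume that $A$ is large, since for bounded $A$ it suffices to take $w=1$. Let $\delta:=2/A\in(0,1)$ and $w_\delta(x):=|x|^{\delta-1}$. For a bounded interval $J$, put $b:=\sup_J|x|$. If $0\in J$, then $|J|\geq b$ and $w_\delta(J)\leq2b^\delta/\delta$. If $0\notin J$, then $\av{w_\delta}_J\leq\av{w_\delta}_{(0,b)}$ by monotonicity. In both cases
\begin{equation}\label{power}
\av{w_\delta}_J\leq\frac2\delta\inf_Jw_\delta .
\end{equation}
In particular $[w_\delta]_{A_q}\leq A$.

Take $\cI=\{(0,L)\}$ and $f=1_{(0,1)}$, so that $\|f\|_{L_p(w_\delta)}^p=1/\delta$. As $L\to\infty$, the function $\cS f$ converges in $L_2$ to $\frac12|f+i\mathcal Hf|$, where $\mathcal H$ is the Hilbert transform. For $x<0$ this limit equals $\frac1{2\pi}\log(1+1/|x|)$. It is therefore at least $1/(2\pi\delta)$ on $(-e^{-1/\delta},0)$, an interval of $w_\delta$-measure $1/(e\delta)$. By Fatou's lemma,
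$$
\sup_{L>0}\|\cS\|_{L_p(w_\delta)\to L_p(w_\delta)}\geq\frac{e^{-1/p}}{2\pi\delta}=\frac{e^{-1/p}}{4\pi}A .
$$

{\bf Step 2}. For $\cG$ we take $\cI=\{(2^j,2^{j+1}):j\in\bZ\}$ and $f(x)=e^{-2\pi x}1_{x>0}$. Then $\|f\|^p_{L_p(w_\delta)}\leq\Gamma(\delta)\leq1/\delta$. Fix a nonnegative $m\in\cM_0((1,2))$ which is not identically zero. We have $m(2^{-j}\cdot)\in\cM_0((2^j,2^{j+1}))$ and
$$
\cF^{-1}\big(m(2^{-j}\cdot)\hat f\big)(x)=\frac1{2\pi}\int_1^2\frac{m(\xi)\,e^{2\pi i2^jx\xi}}{2^{-j}+i\xi}\,d\xi .
$$
This expression has a nonzero limit as $(2^{-j},2^jx)\to(0,0)$. So there are $c>0$ and an integer $j_0$ such that its modulus is at least $c$ whenever $j_0\leq j\leq\log_2(1/|x|)-j_0$. If $\delta$ is small and $0<x<e^{-1/\delta}$, there are at least $1/\delta$ such integers $j$, and hence $\cG f(x)\geq c\delta^{-1/2}$. Consequently
$$
\|\cG\|_{L_p(w_\delta)\to L_p(w_\delta)}\geq ce^{-1/p}(A/2)^{1/2}.
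$$
This completes the proof of (i).

{\bf Step 3}. Suppose that $C:=\sup_\cI\|\cS\|_{L_p(v)\to L_p(w)}$ is finite. Fix a bounded interval $J$, put $\ell:=1/(2|J|)$, and let $\cI$ consist of the intervals $I_k:=(k\ell,(k+1)\ell)$, $k\in\bZ$. If $f\in L_2$ vanishes outside $J$, then
$$
|\cF^{-1}(1_{I_k}\hat f)(x)|=\Big|\int_Jf(y)\frac{\sin(\pi\ell(x-y))}{\pi(x-y)}e^{-2\pi i(k+1/2)\ell y}\,dy\Big| .
$$
For $x,y\in J$ the quotient is at least $2\ell/\pi$. Parseval's identity on $2J$ therefore gives
$$
\cS f(x)^2\geq\frac2{\pi^2}\av{|f|^2}_J,\qquad x\in J .
$$
We apply this to $f=\sigma_L^{1/2}1_J$, where $\sigma_L:=\min\{\sigma,L\}$. Since $|f|^pv\leq\sigma_L1_J$, we obtain
$$
\Big(\frac2{\pi^2}\Big)^q\av{\sigma_L}_J^q\,w(J)\leq C^p\sigma_L(J).
$$
Dividing by $\sigma_L(J)$ and letting $L\to\infty$, we conclude that $[w,v]_{A_q}\leq(\pi C/\sqrt2)^p$. This proves (ii).
\end{proof}

\section{Weights outside $A_\infty$}\label{sec bump}

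Theorem \ref{thm sharp}(i) shows that the norms of $\cS$ and $\cG$ cannot be bounded by $N[w,v]_{A_q}^{1/p}$. In this section we drop the assumption $w\in A_\infty$ and strengthen the average of $w$ in the $A_q$ condition instead. The average of $\sigma$ is left unchanged.

For a Young function $\Phi$, denote
$$
\|h\|_{\Phi,J}:=\inf\{\lambda>0:\av{\Phi(|h|/\lambda)}_J\leq1\},\qquad\bM_\Phi h(x):=\sup_{J\ni x}\|h\|_{\Phi,J}.
$$
If $\Psi$ is the complementary function of $\Phi$, then
\begin{equation}\label{holder}
\av{|h_1h_2|}_J\leq2\|h_1\|_{\Phi,J}\|h_2\|_{\Psi,J}.
\end{equation}
We use the following theorem of P\'erez \cite{Per}. If $1<r<\infty$ and $\Psi$ is a Young function with
\begin{equation}\label{Br}
\sup_{\tau>0}\frac{\Psi(2\tau)}{\Psi(\tau)}<\infty,\qquad\int_1^\infty\frac{\Psi(\tau)}{\tau^{r+1}}\,d\tau<\infty,
\end{equation}
then $\bM_\Psi$ is bounded on $L_r$.

\begin{thm}\label{thm bump}
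Let $p>2$, $s\in\{1,2\}$, and $r=(p/s)'$, and let Assumption \ref{assu} hold. Let $\Phi$ be a Young function whose complementary function $\Psi$ satisfies \eqref{Br}, and suppose that
$$
K:=\sup_J\|w^{s/p}\|_{\Phi,J}^{p/s}\,\av{\sigma}_J^{q-1}<\infty .
$$
Then, with $N=N(p,\Phi)$,
$$
\|\cT\|_{L_p(v)\to L_p(w)}\leq NK^{1/p}\ \text{ if }s=1,\qquad
\|\cG\|_{L_p(v)\to L_p(w)}\leq NK^{1/p}\ \text{ if }s=2 .
$$
\end{thm}

\begin{proof}
We may again assume that $\cI$ is finite. Put $W(J):=\|w^{s/p}\|_{\Phi,J}^{p/s}$. By the convexity of $\Phi$ we have $\|h\|_{\Phi,J}\leq2\|h\|_{\Phi,2J}$, so \eqref{W} holds with $\kappa=p/s$.

Let $u$ be a test function, take $\cP$, $E_P$, and $F_P$ from Lemma \ref{lem stop}, and set $g:=uw^{-s/p}$. By \eqref{r}, $\|g\|_{L_r}=\|u/w\|_{L_r(w)}$. By \eqref{holder} and H\"older's inequality,
$$
\sum_{P\in\cP}a_P(f)^su(P)\leq2\Big(\sum_{P\in\cP}a_P(f)^pW(P)|P|\Big)^{s/p}\Big(\sum_{P\in\cP}\|g\|_{\Psi,P}^r|P|\Big)^{1/r}.
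$$
Theorem \ref{thm LP} bounds the first sum on the right by $NK\|f\|^p_{L_p(v)}$. For the second, Lemma \ref{lem stop}(i) and the theorem of P\'erez give
$$
\sum_{P\in\cP}\|g\|_{\Psi,P}^r|P|\leq2\sum_{P\in\cP}\int_{F_P}(\bM_\Psi g)^r\,dx\leq N\|g\|_{L_r}^r .
$$
Inequalities \eqref{dom rough} and \eqref{dom smooth} do not involve the weights. Combining them with these estimates and \eqref{dual}, we obtain both assertions.
\end{proof}

\begin{rem}
(i) For any $\delta>0$ one may take $\Phi(\tau)=\tau^{p/s}\log^{p/s-1+\delta}(e+\tau)$. Thus it suffices to replace $\av{w}_J$ in the $A_{p/2}$ condition by the $L(\log L)^{p-1+\delta}$ average of $w$ for $\cT$, and by its $L(\log L)^{p/2-1+\delta}$ average for $\cG$.

(ii) If $v=(\bM_\Phi w^{s/p})^{p/s}$ is finite almost everywhere, then $K\leq1$. In this special case Theorem \ref{thm bump} is an inequality of Fefferman-Stein type. For such inequalities we refer to \cite{FA}.
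\end{rem}

\end{document}
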